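# A short proof of the eigenvalue asymptotics in a narrow Dirichlet–Neumann strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík proved that every eigenvalue of the Dirichlet–Neumann Laplacian in a strip of width $\varepsilon$ along a curve of curvature $\kappa$ equals $(\pi/2\varepsilon)^2+\inf\kappa/\varepsilon+o(1/\varepsilon)$. We give a short, self-contained proof. The lower bound holds with no error term, and it follows by squaring the equation for a Prüfer angle. The same one-dimensional inequality yields Krejčiřík's two refinements: the effective Hamiltonian and the norm-resolvent estimate. In the latter we remove the hypothesis $\kappa'\in L^\infty$ and improve the rate from $\varepsilon^{3/2}$ to $\varepsilon^2$.

## 1. Introduction

### Setting

Let $I\subseteq\mathbb R$ be an open interval, bounded or not. Let $\gamma\in C^2(\overline I;\mathbb R^2)$ be a unit-speed curve with normal $n=(-\dot\gamma^2,\dot\gamma^1)$ and bounded curvature $\kappa=\det(\dot\gamma,\ddot\gamma)$. Put
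$$
m=\inf\kappa,\qquad K=\sup|\kappa|,\qquad \omega=\frac\pi2,\qquad E=\frac{\omega^2}{\varepsilon^2},\qquad R=I\times(0,1).
$$
Assume that $\varepsilon K<1$ and that $(s,t)\mapsto\gamma(s)+\varepsilon t\,n(s)$ is injective on $\overline R$. The image of $R$ is the strip $\Omega_\varepsilon$. We consider the Laplacian in $\Omega_\varepsilon$ with the Neumann condition on the side $t=1$ and the Dirichlet condition on the rest of the boundary.

Since $\dot n=-\kappa\dot\gamma$, the Euclidean metric is $h^2ds^2+\varepsilon^2dt^2$, where $h=1-\varepsilon\kappa(s)t$. Up to a common factor $\varepsilon$, the Dirichlet integral and the squared $L^2$ norm are therefore
$$
Q[\psi]=\int_R\Big(\frac{|\psi_s|^2}{h}+\frac{h\,|\psi_t|^2}{\varepsilon^2}\Big),\qquad N[\psi]=\int_R h\,|\psi|^2 .
$$
The form domain $V$ consists of the functions in $H^1(R)$ that vanish on $\partial R\setminus(I\times\{1\})$. The Laplacian is unitarily equivalent to the operator $H$ associated with $Q$ in $L^2(R,h\,ds\,dt)$. Its min–max values are
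$$
\lambda_j(\varepsilon)=\inf_{\substack{W\subset V\\ \dim W=j}}\ \sup_{0\ne\psi\in W}\frac{Q[\psi]}{N[\psi]} .
$$
Each is an eigenvalue or the bottom of the essential spectrum.

**Theorem 1.** *For every $j\ge1$,*
$$
\lambda_j(\varepsilon)=\Big(\frac{\pi}{2\varepsilon}\Big)^2+\frac{\inf\kappa}{\varepsilon}+o(\varepsilon^{-1})\qquad\text{as }\varepsilon\to0 .
$$
*Moreover, the remainder is nonnegative for every admissible $\varepsilon$.*

### Previous work

The expansion is the main theorem of Krejčiřík [K1, Theorem 1.1]. There it is deduced from
$$
\lambda_j(\varepsilon)=E+\mu_j(\varepsilon)+O(1), \tag{1}
$$
where $\mu_j(\varepsilon)$ is the $j$-th min–max value of $-d^2/ds^2+\kappa/\varepsilon$ on $I$ with Dirichlet conditions [K1, Theorem 1.2]. The deduction uses a quoted strong-coupling theorem for $\mu_j$. I know of three published routes to the lower bound.

1. In [K1, §2], the lowest transverse eigenvalue is expanded by analytic perturbation theory. The operators involved act in Hilbert spaces that depend on the parameter. The holomorphic family and the derivative of the eigenvalue are worked out in [FK, §5.2].
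2. In [K1, §3], the expansion is derived from a resolvent estimate of order $\varepsilon^{3/2}$. This assumes $\kappa'\in L^\infty$ and passes through a Robin problem and an intermediate operator.
3. The later paper [K2] proves (1) in every dimension and supplies variational details missing from [K1]. It splits off the first transverse mode, expands the weighted form, and absorbs the cross terms using the transverse spectral gap.

For fixed width, Dittrich and Kříž [DK] proved $\lambda_1\ge E$ for compactly supported $\kappa\ge0$. Freitas and Krejčiřík [FK] bounded $\lambda_1$ below by the first eigenvalue of an annulus. That bound is optimal but not explicit.

### What is new

The proof rests on one explicit inequality, Lemma 2, and **Section 2 is the entire proof of Theorem 1**. It needs no perturbation theory, mode decomposition, spectral gap, effective operator or strong-coupling theorem. The only spectral fact it uses is that a regular one-dimensional Rayleigh quotient has a minimizer. The lower bound involves no error estimates.

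Section 3 shows that the refinements in [K1] also follow from this inequality. The transverse form is affine in the curvature, so Lemma 2 can be turned into a two-sided estimate. This gives (1), and it gives the resolvent estimate with rate $\varepsilon^2$ and no assumption on $\kappa'$.

The coordinates, the estimate on each cross-section separately, and the trial functions are as in [FK, K1]. The angle variable is the classical one of Prüfer [P], in the scaled form used for eigenvalue inequalities in, for example, [AB]. Comparing resolvents through their forms follows [FS, K1].

## 2. Proof of Theorem 1

For $u\in H^1(0,1)$ with $u(0)=0$, define
$$
q_a[u]=\int_0^1(1-at)\big(|u'|^2-\omega^2|u|^2\big)\,dt .
$$
If $\psi\in V$, then $\psi(s,\cdot)$ is such a function for almost every $s$, and
$$
Q[\psi]-E\,N[\psi]=\int_R\frac{|\psi_s|^2}{h}+\frac1{\varepsilon^2}\int_I q_{\varepsilon\kappa(s)}[\psi(s,\cdot)]\,ds . \tag{2}
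$$

**Lemma 2.** *For every $a<1$ and every $u\in H^1(0,1)$ with $u(0)=0$,*
$$
q_a[u]\ \ge\ a\int_0^1(1-at)\,|u|^2\,dt .
$$

*Proof.* Let $\rho^2$, with $\rho>0$, be the minimum of $\int(1-at)|u'|^2\big/\int(1-at)|u|^2$. It is attained because $H^1(0,1)$ embeds compactly in $L^2(0,1)$. We must show that $\rho^2\ge\omega^2+a$.

A real minimizer $y$ satisfies the Euler–Lagrange equation
$$
y''=by'-\rho^2y,\qquad y(0)=y'(1)=0,\qquad\text{where } b=\frac a{1-at}.
$$
By uniqueness for this equation, $y$ and $y'$ have no common zero. So we can write $\rho y=r\sin\theta$ and $y'=r\cos\theta$ with smooth $r>0$ and $\theta$. Changing the sign of $y$ if necessary, we take $\theta(0)=0$. Also $\cos\theta(1)=0$, so $|\theta(1)|\ge\omega$.

The equation gives $\theta'=\rho(y'^2-yy'')/r^2=\rho-b\sin\theta\cos\theta$. Hence
$$
\rho^2=(\theta'+b\sin\theta\cos\theta)^2\ \ge\ \theta'^2-b\,(\cos^2\theta)' .
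$$
Integrate over $(0,1)$, the last term by parts. Since $b(0)=a$ and $b'=b^2\ge0$, the Cauchy–Schwarz inequality gives
$$
\rho^2\ \ge\ \int_0^1\theta'^2+a+\int_0^1b'\cos^2\theta\ \ge\ \theta(1)^2+a\ \ge\ \omega^2+a. \qquad\square
$$

**Lower bound.** By (2) and Lemma 2, every $\psi\in V$ satisfies
$$
Q[\psi]-E\,N[\psi]\ \ge\ \int_R\frac\kappa\varepsilon\,h\,|\psi|^2\ \ge\ \frac m\varepsilon\,N[\psi].
$$
Thus $\lambda_j(\varepsilon)\ge E+m/\varepsilon$ for all $j$ and all admissible $\varepsilon$.

**Upper bound.** Let $\chi(t)=\sqrt2\sin\omega t$. Then $\int_0^1\chi^2=1$ and
$$
q_a[\chi]=\int_0^1(1-at)(\chi\chi')'\,dt=a\int_0^1\chi\chi'\,dt=a .
$$
Fix $j$ and $\eta>0$. By continuity, $\kappa\le m+\eta$ on some open interval $J\subset I$. Fix any $j$-dimensional space $F\subset C_c^\infty(J)$. For $\varphi\in F$ with $\int|\varphi|^2=1$, put $\psi=\varphi(s)\chi(t)$. Then (2) gives
$$
Q[\psi]-E\,N[\psi]\le O(1)+\frac{m+\eta}{\varepsilon},\qquad\text{while}\qquad N[\psi]=1+O(\varepsilon).
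$$
Both estimates are uniform in $\varphi$, because $F$ is finite-dimensional. Hence
$$
\limsup_{\varepsilon\to0}\ \varepsilon\,(\lambda_j(\varepsilon)-E)\le m+\eta .
$$
As $\eta$ is arbitrary, Theorem 1 follows. $\blacksquare$

*Remark.* The proof of Lemma 2 works for any smooth positive log-concave weight $p$ on $[0,1]$. Indeed, $b=-p'/p$ then satisfies $b'\ge0$, and we get $\rho^2\ge\omega^2+b(0)$. The Jacobian $\prod_i(1-\varepsilon\kappa_it)$ of a layer over a hypersurface with principal curvatures $\kappa_i$ is such a weight. So the layers of [K2] satisfy $\lambda_1\ge E+\varepsilon^{-1}\inf\sum_i\kappa_i$, again with no error term.

## 3. The refinements

Fix $k>-m$. As in [K1], consider two operators in the unweighted space $L^2(R)$:
$$
L=h^{1/2}Hh^{-1/2}-E+\frac k\varepsilon,\qquad
L_0=\Big(-\partial_s^2+\frac{\kappa+k}{\varepsilon}\Big)+\frac{-\partial_t^2-\omega^2}{\varepsilon^2}.
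$$
The operator $L_0$ has form domain $V$. Below, $C$ denotes positive constants depending only on $K$, $k$ and the margin $k+m>0$.

**Theorem 3.**

*(a) Formula (1) holds for every $j\ge1$.*

*(b) There is $\varepsilon_0>0$, depending only on $K$, $k$ and $k+m$, such that*
$$
\|L^{-1}-L_0^{-1}\|\le C\varepsilon^2\qquad\text{for }\varepsilon<\varepsilon_0 .
$$

Part (a) is [K1, Theorem 1.2]. Part (b) strengthens [K1, Theorem 3.1].

### From one inequality to two

Write $\|\cdot\|$ for unweighted $L^2$ norms. Lemma 2 implies $q_c[u]\ge(c-c^2)\|u\|^2$ for all $c<1$. Since $q_a$ is affine in $a$, for $\delta>|a|$ and both signs we get
$$
\delta q_0[u]\pm\big(q_a[u]-q_0[u]\big)=\delta\,q_{\pm a/\delta}[u]\ \ge\ \Big(\pm a-\frac{a^2}\delta\Big)\|u\|^2 .
$$
That is,
$$
\big|\,q_a[u]-q_0[u]-a\|u\|^2\,\big|\ \le\ \delta\,q_0[u]+\frac{a^2}{\delta}\|u\|^2 . \tag{3}
$$

On $V$, define the nonnegative forms
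$$
S[\psi]=\int_R\Big(|\psi_s|^2+\frac{\kappa+k}\varepsilon|\psi|^2\Big),\qquad
T[\psi]=\frac1{\varepsilon^2}\int_Iq_0[\psi(s,\cdot)]\,ds ,
$$
and put
$$
\ell_0=S+T,\qquad \ell=Q+\Big(\frac k\varepsilon-E\Big)N,\qquad d=\ell-\ell_0 .
$$
Then $\ell_0$ is the form of $L_0$, and
$$
\|\psi_s\|^2\le S[\psi],\qquad \|\psi\|^2\le\frac{\varepsilon}{k+m}\,S[\psi]. \tag{4}
$$

Assume $\varepsilon K<1/2$, so that $|h^{\pm1}-1|\le2\varepsilon K$. Apply (3) with $a=\varepsilon\kappa(s)$ in (2). For $\delta>\varepsilon K$ this gives
$$
|d[\psi]|\le\delta\,T[\psi]+2\varepsilon K\|\psi_s\|^2+\Big(|k|K+\frac{K^2}\delta\Big)\|\psi\|^2 .
$$
By (4),
$$
|d[\psi]|\ \le\ \delta\,T[\psi]+\frac{C\varepsilon}{\delta}\,S[\psi]\qquad\text{whenever }\varepsilon K<\delta\le1. \tag{5}
$$

### Proof of Theorem 3(a)

Taking $\delta=1/2$ in (5) gives
$$
(1-C\varepsilon)\big(S+\tfrac12T\big)\ \le\ \ell\ \le\ (1+C\varepsilon)\big(S+\tfrac32T\big). \tag{6}
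$$
For $c>0$, the variables separate in the form $S+cT$ on $L^2(R)$. In the orthonormal basis $\sqrt2\sin((2i-1)\omega t)$, $i\ge1$, its operator is
$$
\bigoplus_{i\ge1}\Big(-\frac{d^2}{ds^2}+\frac{\kappa+k}{\varepsilon}+\frac{c\,i(i-1)\pi^2}{\varepsilon^2}\Big). \tag{7}
$$
The $j$-th min–max value of the first summand is $\mu_j+k/\varepsilon$. This is $O(1/\varepsilon)$ because $\kappa$ is bounded. All other summands are at least $2c\pi^2/\varepsilon^2$. So for small $\varepsilon$, the $j$-th min–max value of $S+cT$ equals $\mu_j+k/\varepsilon$ for both $c=\frac12$ and $c=\frac32$.

Since $N[\psi]=(1+O(\varepsilon))\|\psi\|^2$ uniformly in $\psi$, (6) gives
$$
\lambda_j-E+\frac k\varepsilon=\big(1+O(\varepsilon)\big)\Big(\mu_j+\frac k\varepsilon\Big)=\mu_j+\frac k\varepsilon+O(1). \qquad\blacksquare
$$

### Proof of Theorem 3(b)

Take $\varepsilon$ small. With $\delta=\sqrt\varepsilon$, estimate (5) reads $|d[\psi]|\le C\sqrt\varepsilon\,\ell_0[\psi]$. In particular, $\frac12\ell_0\le\ell\le2\ell_0$. The norm of a Hermitian form is determined by its diagonal values, so
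$$
|d(\phi,\psi)|\le C\sqrt\varepsilon\;\ell_0[\phi]^{1/2}\,\ell[\psi]^{1/2}\qquad(\phi,\psi\in V). \tag{8}
$$

Let $A$ be the operator of the closed form $\ell$ in the unweighted space $L^2(R)$. By (4), both $A^{-1}$ and $L_0^{-1}$ have norm at most $C\varepsilon$. The form of $L$ is $\ell[h^{-1/2}\,\cdot\,]$ on $h^{1/2}V$, so $L^{-1}=h^{1/2}A^{-1}h^{1/2}$. Hence $\|L^{-1}-A^{-1}\|\le C\varepsilon^2$.

It remains to bound the self-adjoint operator $A^{-1}-L_0^{-1}$. Let $\|f\|=1$, and put $\phi=L_0^{-1}f$ and $w=A^{-1}f-\phi$. Then $\ell_0[\phi]=(f,L_0^{-1}f)\le C\varepsilon$. For all $v\in V$ we have $\ell(\phi+w,v)=(f,v)=\ell_0(\phi,v)$, and so $\ell(w,v)=-d(\phi,v)$. Consequently
$$
\big(f,(A^{-1}-L_0^{-1})f\big)=\ell(\phi+w,w)=\ell[w]-d[\phi].
$$

For the first term, $\ell[w]=-d(\phi,w)$ and (8) give
$$
\ell[w]\le C\varepsilon\,\ell_0[\phi]\le C\varepsilon^2 .
$$

For the second term, let $\perp$ denote the component in the summands $i\ge2$ of (7), with $c=1$. The form $T$ vanishes on the first summand, so
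$$
T[\phi]=T[\phi^\perp]\le\ell_0[\phi^\perp]=(f^\perp,L_0^{-1}f^\perp)\le\frac{\varepsilon^2}{2\pi^2}.
$$
Now (5) with $\delta=1$ gives $|d[\phi]|\le T[\phi]+C\varepsilon\,\ell_0[\phi]\le C\varepsilon^2$.

Thus $\|A^{-1}-L_0^{-1}\|\le C\varepsilon^2$, which completes the proof. $\blacksquare$

## References

[AB] M. S. Ashbaugh and R. D. Benguria, *Optimal bounds for ratios of eigenvalues of one-dimensional Schrödinger operators with Dirichlet boundary conditions and positive potentials*, Comm. Math. Phys. **124** (1989), 403–415.

[DK] J. Dittrich and J. Kříž, *Curved planar quantum wires with Dirichlet and Neumann boundary conditions*, J. Phys. A **35** (2002), L269–L275.

[FK] P. Freitas and D. Krejčiřík, *Waveguides with combined Dirichlet and Robin boundary conditions*, Math. Phys. Anal. Geom. **9** (2006), 335–352; arXiv:math-ph/0701075.

[FS] L. Friedlander and M. Solomyak, *On the spectrum of the Dirichlet Laplacian in a narrow strip*, Israel J. Math. **170** (2009), 337–354; arXiv:0705.4058.

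[K1] D. Krejčiřík, *Spectrum of the Laplacian in a narrow curved strip with combined Dirichlet and Neumann boundary conditions*, ESAIM Control Optim. Calc. Var. **15** (2009), 555–568; arXiv:0803.0937.

[K2] D. Krejčiřík, *Spectrum of the Laplacian in narrow tubular neighbourhoods of hypersurfaces with combined Dirichlet and Neumann boundary conditions*, Math. Bohem. **139** (2014), 185–193; arXiv:1311.2386.

[P] H. Prüfer, *Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung stetiger Funktionen*, Math. Ann. **95** (1926), 499–518.
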